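\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bF}{{\bf F}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bj}{{\bf j}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[The critical field of large samples]{On the Ginzburg-Landau critical field of large three-dimensional samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and Helffer proved that, for large values of the Ginzburg-Landau parameter $\kappa$, the third critical field of a three-dimensional superconductor is determined by the lowest eigenvalue of the magnetic Neumann Laplacian. We find the exact threshold for this property in samples which are large compared with the coherence length. It holds for every $\kappa>\Theta_0/\sqrt2\approx0.417$, where $\Theta_0$ is the de Gennes constant, and it fails for every $\kappa<\Theta_0/\sqrt2$. The range thus contains all type II materials and some of type I. The main step is a sharp extension of the de Gennes bound on the half-plane to arbitrary magnetic fields.
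\end{abstract}

\maketitle

\section{Introduction}
{\bf Throughout, $\Omega\subset\R^3$ is a bounded domain with $C^1$ boundary, and the sample is $\Omega_R=R\Omega$, $R>0$.}

Let $\beta=(0,0,1)$, $\bF=\frac12(-x_2,x_1,0)$ and $p_{\bA}=-i\nabla+\bA$. We consider the Ginzburg-Landau functional
\begin{multline}\label{eq:GL}
\E[\psi,\bA]=\int_{\Omega_R}\Big\{|p_{\kappa H\bA}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^3}|\curl\bA-\beta|^2\,dx .
\end{multline}
Here $\psi\in W^{1,2}(\Omega_R;{\mathbb C})$, and $\bA-\bF$ is a divergence-free element of $\dot H^1$, the completion of $C_0^\infty(\R^3;\R^3)$ for the norm $\|\nabla\cdot\|_2$. The modified functional $\E^{\rm mod}$ is obtained by taking the last integral over $\Omega_R$ only, with $\bA\in W^{1,2}(\Omega_R;\R^3)$. \emph{Every statement about $\E^{\rm mod}$ assumes that $\Omega$ is simply connected.} Both functionals have minimizers, and both vanish at the normal state $(0,\bF)$. In these units the coherence length is $1/\kappa$, the thermodynamic critical field is $1/\sqrt2$, and type II means $\kappa>1/\sqrt2$.

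Following \cite{FH3D}, we define
\begin{align*}
\underline H_{C_3}&=\inf\{H>0:(0,\bF)\text{ minimizes }\E\},\\
\overline H_{C_3}&=\inf\{H>0:(0,\bF)\text{ is the only minimizer of $\E$ for all }H'>H\}.
\end{align*}
The fields $\underline H_{C_3}^{\rm mod}$, $\overline H_{C_3}^{\rm mod}$ are defined in the same way from $\E^{\rm mod}$, uniqueness being understood up to gauge. We call these four fields \emph{global}. Let $\lambda_1(B;\Omega_R)$ be the lowest eigenvalue of the Neumann realization of $p_{B\bF}^2$ in $\Omega_R$. The \emph{local} fields are
\begin{align*}
\underline H_{C_3}^{\rm loc}&=\inf\{H>0:\lambda_1(\kappa H;\Omega_R)\ge\kappa^2\},\\
\overline H_{C_3}^{\rm loc}&=\inf\{H>0:\lambda_1(\kappa H';\Omega_R)\ge\kappa^2\text{ for all }H'>H\}.
\end{align*}
Finally, let $\N$, respectively $\N^{\rm mod}$, be the set of $H>0$ for which $\E$, respectively $\E^{\rm mod}$, has a minimizer with $\psi\not\equiv0$, and put
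$$\N_{\rm loc}=\{H>0:\lambda_1(\kappa H;\Omega_R)<\kappa^2\}.$$

We first recall what is known. For large $\kappa$ and a fixed smooth sample, all these fields are asymptotic to $\kappa/\Theta_0$, where $\Theta_0\approx0.59$ is the de Gennes constant \cite{LuPan,Pan}. Fournais and Helffer \cite[Theorem 1.3]{FH3D} proved that, for $R=1$ and $\Omega$ smooth and simply connected with connected boundary, there is $\kappa_0(\Omega)$ such that
\begin{equation}\label{eq:equal}
\underline H_{C_3}^{\rm loc}=\underline H_{C_3}=\underline H_{C_3}^{\rm mod},\qquad
\overline H_{C_3}^{\rm loc}=\overline H_{C_3}=\overline H_{C_3}^{\rm mod}
\end{equation}
for $\kappa\ge\kappa_0(\Omega)$. See \cite{FH2D} for the planar case and \cite{FHbook} for a systematic account. Their argument treats the induced field as an error which disappears as $\kappa\to\infty$.

For a given material $\kappa$ is fixed, and the large parameter is the size of the sample. Planar type II samples were studied in this limit by Almog \cite{Almog}. The induced field is then as important as the quartic term of \eqref{eq:GL}, and it has the opposite effect. It has been understood in physics since the work of Saint-James and de Gennes \cite{SJdG} that the relevant value of $\kappa$ should be
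$$\kappa_*:=\frac{\Theta_0}{\sqrt2}=0.41726\ldots,$$
at which $\kappa/\Theta_0$ crosses the thermodynamic field. Our main result is that \eqref{eq:equal} holds all the way down to this value.

\begin{theorem}\label{thm:main}
Let $\kappa_1>\kappa_*$. There exists $K=K(\Omega,\kappa_1)$ such that, whenever $\kappa\ge\kappa_1$ and $\kappa R\ge K$,
$$\N_{\rm loc}=\N=\N^{\rm mod},$$
and the equalities \eqref{eq:equal} hold.
\end{theorem}

The theorem of Fournais and Helffer is the case $R=1$. The next result shows that $\kappa_*$ cannot be replaced by a smaller number, for any $\Omega$.

\begin{theorem}\label{thm:limit}
Let $\kappa>0$ be fixed. As $R\to\infty$, the two local fields converge to $\kappa/\Theta_0$, and the four global fields converge to
$$\max\Big\{\frac{\kappa}{\Theta_0},\frac1{\sqrt2}\Big\}.$$
In particular, if $\kappa<\kappa_*$ and $R$ is large, every global field is strictly larger than both local fields.
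\end{theorem}

Theorem~\ref{thm:main} transfers the linear theory to fixed $\kappa$. Helffer and Morame \cite{HM} proved that
\begin{equation}\label{eq:HM}
\lambda_1(B;\Omega)=\Theta_0B+\widehat\gamma_0B^{2/3}+o(B^{2/3}),\qquad\widehat\gamma_0>0,
\end{equation}
for smooth domains satisfying the generic Assumptions 1.6--1.8 of \cite{FH3D}, for instance ellipsoids. Moreover $\lambda_1(\cdot\,;\Omega)$ is strictly increasing for large $B$ under a further generic assumption \cite[Theorem 1.11]{FH3D}, and also for the ball \cite{FP}.

\begin{cor}\label{cor}
Suppose that $\Omega$ is simply connected and satisfies \eqref{eq:HM}. Then \eqref{eq:equal} holds for all large $R$ if and only if $\kappa>\kappa_*$. In that case each of the six fields equals
$$\frac\kappa{\Theta_0}-\widehat\gamma_0\,\Theta_0^{-5/3}\kappa^{1/3}R^{-2/3}+o(R^{-2/3}).$$
If moreover $\lambda_1(\cdot\,;\Omega)$ is strictly increasing for large $B$, the six fields coincide for large $R$.
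\end{cor}

The threshold comes from the following inequality.

\begin{theorem}\label{thm:half}
Let $P\subset\R^2$ be a half-plane, $\bA\in C^\infty(\overline P;\R^2)$ and $\psi\in C_0^\infty(\overline P)$. Then
\begin{equation}\label{eq:half}
\int_P|p_{\bA}\psi|^2\ge\Theta_0\Big(\|\psi\|_2^2-\|\curl\bA-1\|_2\,\|\psi\|_4^2\Big).
\end{equation}
More precisely, if $|\curl\bA-1|\le b_1+b_2$ with $b_1,b_2\ge0$, then
\begin{equation}\label{eq:half2}
\int_P|p_{\bA}\psi|^2\ge\Theta_0\|\psi\|_2^2-\Theta_0\|b_1\|_{L^2(\{\psi\ne0\})}\|\psi\|_4^2-\int_Pb_2|\psi|^2 .
\end{equation}
\end{theorem}

Both terms on the right of \eqref{eq:half} have the optimal constant. This is seen from the de Gennes state, with $\curl\bA=1$, and from a Meissner state, with $\psi\approx1$ and $\bA=0$ on a large disc.

The proof starts from a weighted form of the Bogomolny identity. Weights depending only on the distance to the boundary were used by Correggi and Rougerie \cite{CR} to prove that surface superconductivity is one-dimensional when $\kappa\to\infty$. Our weight depends on $\psi$, through a differential equation solved along each line normal to the boundary. The argument then reduces to inequalities for explicit polynomials, which can be checked by hand.

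\begin{remark}
The constant $K$ is not explicit, and metastable solutions of positive energy are not excluded. At $\kappa=\kappa_*$ the failure in Corollary~\ref{cor} concerns $\E^{\rm mod}$. We do not decide this single value of $\kappa$ for $\E$.
\end{remark}

In Section~\ref{sec:fields} we deduce the results on the critical fields from Theorem~\ref{thm:half}, which is proved in Section~\ref{sec:half}.

\section{The analysis of the critical fields}\label{sec:fields}

\subsection{Basic estimates}
We rescale so that the applied field is $1$. Put
\begin{gather*}
B=\kappa H,\qquad T=R\sqrt B,\qquad\omega=T\Omega,\qquad\Lambda=\kappa/H,\\
u(y)=B^{-1/2}\psi(y/\sqrt B),\qquad\ba(y)=\sqrt B\,(\bA-\bF)(y/\sqrt B),
\end{gather*}
and $Q_{\bA}(u)=\int_\omega|p_{\bA}u|^2$. Then
\begin{equation}\label{eq:scaled}
B^{-1/2}\E[\psi,\bA]=Q_{\bF+\ba}(u)-\Lambda\|u\|_2^2+\frac{\kappa^2}2\|u\|_4^4+\|\curl\ba\|_2^2 ,
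\end{equation}
and the same holds for $\E^{\rm mod}$ with the last norm taken over $\omega$. With $\lambda_\omega=\lambda_1(1;\omega)=T^{-2}\lambda_1(T^2;\Omega)$, the condition $H\notin\N_{\rm loc}$ reads $\Lambda\le\lambda_\omega$.

For $\E$ we have $\|\nabla\ba\|_2=\|\curl\ba\|_2$. For $\E^{\rm mod}$ we may assume, after a change of gauge, that
\begin{equation}\label{eq:gauge}
\ba\in\dot H^1,\qquad\|\nabla\ba\|_{L^2(\R^3)}\le C_\Omega\|\curl\ba\|_{L^2(\omega)} .
\end{equation}
Indeed, by \cite[Lemma 3.5]{ABDG}, the space $\curl W^{1,2}(\Omega)$ consists of the divergence-free $L^2$ fields with zero flux through each boundary component, so it is closed. The open mapping theorem and an extension operator give a potential with the same curl in $\omega$ which satisfies \eqref{eq:gauge}. It is gauge equivalent to the given one since $\omega$ is simply connected. The constant is invariant under dilations.

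\begin{lemma}\label{lem:local}
Let $L\ge1$ and $\delta>0$. The following holds for $T$ large. If $\phi\in W^{1,2}(\omega)$ vanishes outside a cube $D$ of side at most $2L$, if $\ba\in\dot H^1$, and if $|\curl\ba|\le b_1+b_2$ with $0\le b_1,b_2\in L^2$, then
$$Q_{\bF+\ba}(\phi)\ge(\Theta_0-\delta)\|\phi\|_2^2-\Theta_0\|b_1\|_{L^2(D\cap\omega)}\|\phi\|_4^2-\int_\omega b_2|\phi|^2 .$$
\end{lemma}

\begin{proof}
We may take $b_1=(|\curl\ba|-b_2)_+$, and by density we may assume that $\ba$ is smooth.

Suppose first that $\omega$ is a half-space. A plane orthogonal to $\beta$ meets it in a half-plane, a plane or the empty set. We apply \eqref{eq:half2} in each such plane, integrate, and use the Cauchy-Schwarz inequality. This gives the assertion with $\delta=0$. By mollification, it remains true for continuous potentials with continuous curl. It also covers the case where $\overline D$ does not meet $\partial\omega$.

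Otherwise, let $\epsilon>0$. For $T$ large, $\omega$ agrees near $D$, in suitable orthonormal coordinates, with the epigraph of a $C^1$ function whose gradient is at most $\epsilon$. The shear which flattens the graph preserves volume, and its differential is $I+O(\epsilon)$. The pulled-back field therefore differs from a constant unit vector by at most $(1+C\epsilon)(b_1+b_2)+C\epsilon$. The original form is at least $(1+C\epsilon)^{-1}$ times the flat one. We apply the half-space case with $(1+C\epsilon)b_1$ and $(1+C\epsilon)b_2+C\epsilon$, and take $\epsilon$ small.
\end{proof}

We use the following partitions of unity. Given $\delta\in(0,1)$ and $L\ge1$, let $D_i$ be the cubes of side $(1+\delta)L$ centered on a translate of $L{\mathbb Z}^3$. Choose smooth $\chi_i$, supported in $D_i$, with $\sum\chi_i^2=1$ and $|\nabla\chi_i|\le C/(\delta L)$. On average over the translations, a point lies in $(1+\delta)^3$ cubes. So, given $\ba$, we can choose the translation such that
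$$\sum_i\|\curl\ba\|^2_{L^2(D_i\cap\omega)}\le(1+\delta)^3\|\curl\ba\|^2_{L^2(\omega)}.$$
The numbers $m_i=\Theta_0\|\curl\ba\|_{L^2(D_i\cap\omega)}\|\chi_iu\|_4^2$ then satisfy
\begin{equation}\label{eq:mi}
\sum_im_i\le\Theta_0(1+\delta)^{3/2}\|\curl\ba\|_{L^2(\omega)}\|u\|_4^2 .
\end{equation}

\begin{lemma}\label{lem:global}
We have $\lambda_\omega\to\Theta_0$ as $T\to\infty$. For each $\delta>0$ and $T$ large, all $u\in W^{1,2}(\omega)$ and $\ba\in\dot H^1$ satisfy
\begin{equation}\label{eq:global}
Q_{\bF+\ba}(u)\ge(\Theta_0-\delta)\|u\|_2^2-(\Theta_0+\delta)\|\curl\ba\|_{L^2(\omega)}\|u\|_4^2 .
\end{equation}
\end{lemma}

\begin{proof}
The IMS formula with $L$ large, Lemma~\ref{lem:local} and \eqref{eq:mi} give \eqref{eq:global}. Taking $\ba=0$, we get $\liminf\lambda_\omega\ge\Theta_0$. Seen from a boundary point where $x_1$ is maximal, $\omega$ converges locally to a half-space tangent to $\beta$. There the bottom of the spectrum is $\Theta_0$. A fixed compactly supported trial function gives $\limsup\lambda_\omega\le\Theta_0$.
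\end{proof}

The error $\delta\|u\|_2^2$ in \eqref{eq:global} is too large for Theorem~\ref{thm:main}, where the exact eigenvalue $\lambda_\omega$ must appear. The next lemma compares with $\lambda_\omega$ directly. It rests on writing a magnetic field as a sum of Jacobians. Decompositions of this kind are due to Hyt\"onen \cite{Hy}, and related constructions of states with prescribed current are found in \cite{LS,CLT}. Functions on $\omega$ are extended by zero.

\begin{lemma}\label{lem:compare}
There is an absolute constant $C$ such that, for all $\ba\in\dot H^1$, $u\in W^{1,2}(\omega)$ and every even probability density $\eta\in C_0^\infty(\R^3)$,
$$\lambda_\omega\|u\|_2^2\le Q_{\bF+\eta*\ba}(u)+C\|\nabla\ba\|_2\,\big\|\eta*|u|^2\big\|_2 .$$
\end{lemma}

\begin{proof}
Consider the pairs $(\bc,W)$ with
$$\bc=\sum_{k=1}^n\operatorname{Im}(\overline{\phi_k}\nabla\phi_k),\qquad\sum_{k=1}^n|\nabla\phi_k|^2\le W\in L^2(\R^3),$$
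where the $\phi_k$ are compactly supported Lipschitz functions. Their closure $\mathcal C$ in $L^6\times L^2$ is a convex cone, invariant under translations. We claim that
\begin{equation}\label{eq:cone}
\lambda_\omega\|u\|_2^2\le Q_{\bF+\bc}(u)+\int_\omega W|u|^2\qquad\text{for }(\bc,W)\in\mathcal C .
\end{equation}
By continuity it suffices to treat finite sums. For $\zeta\in{\mathbb C}^n$, use the coherent states $\Phi_\zeta=\pi^{-n/2}\exp(\overline\zeta\cdot\phi-|\phi|^2/2-|\zeta|^2/2)$. They satisfy $|\Phi_\zeta|^2=\pi^{-n}e^{-|\zeta-\phi|^2}$ and
$$p_{\bF}(u\Phi_\zeta)=\Phi_\zeta\Big(p_{\bF+\bc}u-iu\sum_k\overline{(\zeta_k-\phi_k)}\nabla\phi_k\Big).$$
Integrating $\lambda_\omega\|u\Phi_\zeta\|_2^2\le Q_{\bF}(u\Phi_\zeta)$ over $\zeta$ gives \eqref{eq:cone}.

By density we may assume $\ba\in C_0^\infty$. Let $W$ be the Hardy-Littlewood maximal function of $|\nabla\ba|$, and put $U_k=\{W>2^k\}$ for $k\in\mathbb Z$. These sets are open and bounded. Since $|\ba(x)-\ba(y)|\le C|x-y|(W(x)+W(y))$, the restriction of $\ba$ to $U_k^c$ has a $C2^k$-Lipschitz extension $\ba^k$. We have $\ba^k=\ba$ for large $k$, and $\|\nabla\ba^k\|_2\le C\|\min(W,2^k)\|_2\to0$ as $k\to-\infty$.

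The difference $\bc=\ba^{k+1}-\ba^k$ is $C2^k$-Lipschitz and vanishes outside $U_k$. Take a Whitney partition $\sum\chi^2=1_{U_k}$. Each $\chi$ has a length $\ell$ such that $|\nabla\chi|\le C/\ell$ and $|\bc|\le C2^k\ell$ on its support, and the supports have bounded overlap. For each basis vector $e$ put
$$\phi_\pm=\chi\,e^{\pm ie\cdot x/\ell}\Big(2^{k/2}\ell\pm\tfrac14\,2^{-k/2}\,\bc\cdot e\Big).$$
Then $\sum_\pm\operatorname{Im}(\overline{\phi_\pm}\nabla\phi_\pm)=\chi^2(\bc\cdot e)e$ and $|\nabla\phi_\pm|^2\le C2^k$. Hence $(\bc,C2^k1_{U_k})\in\mathcal C$. Summing over $k$ gives $(\ba,CW)\in\mathcal C$, and averaging over translations gives $(\eta*\ba,C\eta*W)\in\mathcal C$. The lemma follows from \eqref{eq:cone} and $\|W\|_2\le C\|\nabla\ba\|_2$.
\end{proof}

\subsection{An estimate on solutions}

\begin{proposition}\label{prop:sol}
Let $\delta\in(0,1)$. The following holds for $T$ large. Let $\ba\in\dot H^1$, $0\le U\in L^2(\omega)$ and $\Lambda\le\lambda_\omega$. Let $u\in W^{1,2}(\omega)$ be a weak solution of $(p_{\bF+\ba}^2+U)u=\Lambda u$ with the magnetic Neumann condition. Then
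$$\int_\omega U|u|^2\le\Big(\Theta_0(1+\delta)^{3/2}\|\curl\ba\|_{L^2(\omega)}+\delta\|\nabla\ba\|_2\Big)\|u\|_4^2 .$$
\end{proposition}

\begin{proof}
We use parameters $\ell\ge3$, $\epsilon\in(0,1)$ and $L\ge\ell$, and take $T$ large in terms of them. Constants $C$ depend only on $\Omega$ and $\delta$. Write $\rho=|u|^2$, $b=|\curl\ba|$ and $\bj=\operatorname{Re}(\overline u\,p_{\bF+\ba}u)$. Let $\eta$ be a standard mollifier of radius $\ell$, and put $\bc=\ba-\eta*\ba$.

Take the partition of \eqref{eq:mi}. Let $D_i^*$ be the cube of side $10L$ concentric with $D_i$, and put
$$n_i=\|\nabla\ba\|_{L^2(D_i^*)},\qquad r_i=\|\rho\|_{L^2(D_i)} .$$
Then $m_i\le Cn_ir_i$ and $\sum n_ir_i\le C\|\nabla\ba\|_2\|\rho\|_2$. On $D_i$ we have $\|\bc\|_2\le\ell n_i$ and $\|\nabla\bc\|_2\le2n_i$, so the Sobolev inequality gives $\|\bc\|_{L^4(D_i)}\le C\ell n_i$. We call $i$ \emph{good} if $n_i\le\epsilon$, and \emph{bad} otherwise.

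For real Lipschitz $\chi$, the equation gives
\begin{equation}\label{eq:loc}
Q_{\bF+\ba}(\chi u)+\int U\chi^2\rho=\Lambda\|\chi u\|_2^2+\int|\nabla\chi|^2\rho .
\end{equation}
By Lemma~\ref{lem:global} we may assume $\Lambda\le\Theta_0+L^{-2}$. Since $\int_{D_i}\rho\le CL^{3/2}r_i$, we get
\begin{equation}\label{eq:cell}
Q_{\bF+\ba}(\chi_iu)+\int U\chi_i^2\rho\le(\Theta_0-L^{-2})\|\chi_iu\|_2^2+CL^{-1/2}r_i .
\end{equation}
We apply Lemma~\ref{lem:local} below with $L^{-2}$ in place of $\delta$.

\emph{Bad cubes.} Lemma~\ref{lem:local} and \eqref{eq:cell} give
\begin{equation}\label{eq:bad}
\int U\chi_i^2\rho\le m_i+CL^{-1/2}\epsilon^{-1}n_ir_i .
\end{equation}

\emph{Good cubes.} We estimate a derivative by a difference quotient with a large step, as in the proof of \cite[Theorem 1.11]{FH3D}. If $n_i>0$, put $\tau=\sqrt\epsilon/n_i$. Apply Lemma~\ref{lem:local} to $\ba+\tau\bc$, with $b_1=(1+\tau)b$ and $b_2=\tau\,\eta*b$, and subtract \eqref{eq:cell}. After division by $\tau$,
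$$-2\int\chi_i^2\,\bj\cdot\bc\le m_i+\int(\eta*b)\chi_i^2\rho+\frac{m_i+CL^{-1/2}r_i}\tau+\tau\int\chi_i^2|\bc|^2\rho .$$
The last integral is at most $C\ell^2n_i^2r_i$. If $n_i=0$, then $\bc=0$ on $D_i$. Let $g=(\sum_{i\text{ good}}\chi_i^2)^{1/2}$. Summing over the good cubes, we obtain
\begin{multline}\label{eq:good}
Q_{\bF+\eta*\ba}(gu)-Q_{\bF+\ba}(gu)=\int g^2\big(-2\,\bj\cdot\bc+|\bc|^2\rho\big)\\
\le\sum_{i\text{ good}}m_i+C\|\nabla\ba\|_2\Big(\|\eta*(g^2\rho)\|_2+\big(\ell^2\sqrt\epsilon+(L\epsilon)^{-1/2}\big)\|\rho\|_2\Big).
\end{multline}
We have $|\nabla g|\le C/L$, and $g=1$ outside the bad cubes. Therefore
\begin{equation}\label{eq:gradg}
\int|\nabla g|^2\rho\le CL^{-1/2}\epsilon^{-1}\|\nabla\ba\|_2\|\rho\|_2 .
\end{equation}

\emph{Concentration near the boundary.} We claim that
\begin{equation}\label{eq:thin}
\|\eta*(g^2\rho)\|_2\le C\ell^{-1/4}\|\rho\|_2 .
\end{equation}
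Suppose that the ball $B(x,\ell)$ meets a good cube. Then $\|b\|_{L^2(B(x,2\ell))}\le C$. Choose $\chi$ with compact support in $B(x,2\ell)\cap\omega$, with $0\le\chi\le1$ and $|\nabla\chi|\le C\ell^{-1/2}$, and equal to $1$ at the points of $B(x,\ell)\cap\omega$ whose distance to $\partial\omega$ is at least $\sqrt\ell$. The standard bound for compactly supported functions gives $Q_{\bF+\ba}(\chi u)\ge\int(1-b)\chi^2\rho$. Since $\Lambda\le3/4$, \eqref{eq:loc} yields
$$\int\chi^2\rho\le4\int\big(b\chi^2+|\nabla\chi|^2\big)\rho\le C\ell^{1/2}\|\rho\|_{L^2(B(x,2\ell))}.$$
The remaining part of $B(x,\ell)\cap\omega$ has volume at most $C\ell^{5/2}$. Hence
$$\eta*(g^2\rho)(x)\le C\ell^{-3+5/4}\|\rho\|_{L^2(B(x,2\ell))}.$$
This holds trivially for all other $x$. Squaring and integrating proves \eqref{eq:thin}.

\emph{Conclusion.} By \eqref{eq:loc}, $\Lambda\le\lambda_\omega$ and Lemma~\ref{lem:compare},
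$$\int Ug^2\rho\le Q_{\bF+\eta*\ba}(gu)-Q_{\bF+\ba}(gu)+C\|\nabla\ba\|_2\|\eta*(g^2\rho)\|_2+\int|\nabla g|^2\rho .$$
We insert \eqref{eq:good}--\eqref{eq:thin} and add \eqref{eq:bad} over the bad cubes:
$$\int U\rho\le\sum_im_i+C\big(\ell^{-1/4}+\ell^2\sqrt\epsilon+L^{-1/2}\epsilon^{-1}\big)\|\nabla\ba\|_2\|\rho\|_2 .$$
It remains to use \eqref{eq:mi} and to choose $\ell$, $\epsilon$ and $L$, in this order.
\end{proof}

\subsection{Equality of the fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H\in\N_{\rm loc}$, a small multiple of the linear ground state, with $\bA=\bF$, has negative energy. So $H\in\N\cap\N^{\rm mod}$, and the normal state is not a minimizer.

Suppose now that $H\notin\N_{\rm loc}$ and that one of the functionals has a minimizer with $u\ne0$. Then $\kappa^2R^2\le\lambda_1(T^2;\Omega)\le CT^4$, so $T$ is large when $K$ is large. The first Ginzburg-Landau equation is the equation of Proposition~\ref{prop:sol} with $U=\kappa^2|u|^2$. Testing it with $u$ shows that \eqref{eq:scaled} equals $\|\curl\ba\|_2^2-\frac{\kappa^2}2\|u\|_4^4$. The energy of a minimizer is not positive, so
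$$\|\curl\ba\|_{L^2(\omega)}\le\frac\kappa{\sqrt2}\|u\|_4^2,\qquad\|\nabla\ba\|_2\le C_\Omega\kappa\|u\|_4^2 .$$
Proposition~\ref{prop:sol} now gives
$$\kappa^2\|u\|_4^4\le\Big(\kappa_*(1+\delta)^{3/2}+C_\Omega\delta\Big)\kappa\|u\|_4^4 .$$
This contradicts $\kappa\ge\kappa_1$ if $\delta$ is small. Thus, for $H\notin\N_{\rm loc}$, every minimizer has $\psi=0$, and is then the normal state up to gauge. The equality of the sets and \eqref{eq:equal} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We have $\lambda_1(B;\Omega_R)=R^{-2}\lambda_1(R^2B;\Omega)$, so Lemma~\ref{lem:global} gives the limit of the local fields. For $\kappa>\kappa_*$ we conclude by Theorem~\ref{thm:main}. Assume from now on that $\kappa\le\kappa_*$.

Let $H\ge H_1>1/\sqrt2$. Then $\Lambda\le\kappa/H_1<\sqrt2\,\kappa\le\Theta_0$. Choose $\delta$ so small that $\kappa/H_1\le\Theta_0-\delta$ and
$$k:=\frac\kappa{H_1}\,\frac{\Theta_0+\delta}{\Theta_0-\delta}<\sqrt2\,\kappa .$$
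Multiply \eqref{eq:global} by $\Lambda/(\Theta_0-\delta)\le1$. For $R$ large, uniformly in $H\ge H_1$, the right side of \eqref{eq:scaled} is then at least
$$\frac{\kappa^2}2\|u\|_4^4-k\|\curl\ba\|_{L^2(\omega)}\|u\|_4^2+\|\curl\ba\|_{L^2(\omega)}^2 ,$$
which is positive unless $u=0$. So both upper global fields are at most $H_1$.

Conversely, $\E^{\rm mod}[1,0]=\kappa^2|\Omega_R|(H^2-\frac12)$, and hence
\begin{equation}\label{eq:modlow}
\underline H_{C_3}^{\rm mod}\ge1/\sqrt2\qquad\text{for all }R.
\end{equation}
For $\E$ we use a superconducting needle. Let $H_0<1/\sqrt2$ and $\delta>0$. In cylindrical coordinates put $Z=\{r<1,\ 0<x_3<h\}$ and
$$\ba_0=-\min(1,r^{-2})\,\chi(r/L)\,\tilde\chi(x_3)\,\bF .$$
Here $\chi$ is a cut-off equal to $1$ on $[0,1]$, and $\tilde\chi$ equals $1$ on $[0,h]$, vanishes outside $[-1,h+1]$ and has a bounded derivative. The field $\ba_0$ is divergence-free, $\bF+\ba_0=0$ on $Z$, and
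$$\|\curl\ba_0\|_2^2\le h\big(\pi+O(L^{-2})\big)+C_L\le(1+\delta)|Z|$$
if we take first $L$ and then $h$ large. Choose a real $\psi_0\in C_0^\infty(Z)$ with $\int(\psi_0^2-\frac12\psi_0^4)\ge\frac12(1-\delta)|Z|$. For $H\le H_0$, the pair $(\psi_0(x/t),\bF+t\ba_0(x/t))$ has energy at most
$$t\|\nabla\psi_0\|_2^2+\kappa^2t^3|Z|\big((1+\delta)H_0^2-\tfrac12(1-\delta)\big).$$
This is negative for a small $\delta$ and a large $t$. When $R$ is large, a translate of $tZ$ lies in $\Omega_R$, and a translation changes $\bF$ only by a gradient. Thus $\underline H_{C_3}\ge H_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Solving $\lambda_1(\kappa HR^2;\Omega)=\kappa^2R^2$ by means of \eqref{eq:HM} gives the stated expansion for the two local fields, for every $\kappa$. The solution is unique for large $R$ if $\lambda_1$ is eventually strictly increasing. For $\kappa>\kappa_*$ we apply Theorem~\ref{thm:main}. For $\kappa\le\kappa_*$ the expansion gives $\overline H_{C_3}^{\rm loc}<1/\sqrt2$ when $R$ is large. By \eqref{eq:modlow}, \eqref{eq:equal} then fails.
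\end{proof}

\section{The inequality on the half-plane}\label{sec:half}

\subsection{The de Gennes model}
In this section we write $\Theta=\Theta_0$ and $\xi=\sqrt\Theta$. We use two known facts. The first is that $\Theta$ is the lowest Neumann eigenvalue of $-\partial_\theta^2+(\theta-\xi)^2$ on $\R_+$; see \cite[Chapter 3]{FHbook}. The second is the bound $|\Theta-0.590106|\le10^{-6}$, which follows from \cite{BN}.

Let $\varphi>0$ be the corresponding eigenfunction. With a dot for $\partial_\theta$, put
$$V=\theta-\xi,\qquad Y=-\dot\varphi/\varphi,\qquad w=\dot Y,\qquad\alpha=\dot w/2,\qquad d=Y-V .$$
The eigenvalue equation gives
\begin{equation}\label{eq:alg}
Y^2-V^2=w-\Theta,\qquad\alpha=wY-V,\qquad\dot\alpha=2\alpha Y-(1-w^2).
\end{equation}
Moreover $Y=w=0$ and $\alpha=\xi$ at $\theta=0$. Since $\varphi$ is a parabolic cylinder function, it has Gaussian decay and $Y=V+\frac{1-\Theta}{2V}+O(V^{-3})$ at infinity. In particular $w\to1$ and $d\to0$. Direct differentiation gives
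\begin{align*}
\partial_\theta(\varphi^2d)&=-(d^2+1-\Theta)\varphi^2,&\partial_\theta(\varphi^2(1-w))&=-2d\varphi^2,\\
\partial_\theta(\varphi^2w)&=-2V\varphi^2,&\partial_\theta(\varphi^2\alpha)&=-(1-w^2)\varphi^2 .
\end{align*}
The four differentiated functions vanish at infinity, and $\varphi^2w$ vanishes at $0$ as well. We conclude in turn that $d>0$, $w<1$, $w\ge0$ and $\alpha>0$.

From now on we regard $V,Y,\alpha,d$ as smooth functions of $w\in[0,1)$, and a prime denotes $d/dw$. Then
\begin{equation}\label{eq:prime}
V'=\frac1{2\alpha},\qquad Y'=\frac w{2\alpha},\qquad(Y-wV)'=-V .
\end{equation}
We put
$$x=w-\Theta,\qquad z=1-w,\qquad d_*=d|_{w=\Theta}.$$

\begin{lemma}\label{lem:dG}
We have $0.3888\le d_*\le0.3896$. Furthermore:
\begin{enumerate}
\item[(i)] If $x\le0$, then $d_*+0.57|x|\le d\le d_*+0.67|x|$ and $-\alpha'\ge0.57$.
\item[(ii)] If $x\ge0$, then $d\le d_*-0.66x$ and $-\alpha'\ge\alpha/z\ge1.28z$.
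\end{enumerate}
\end{lemma}

\begin{proof}
At $w=\Theta$ we have $Y=-V=d_*/2$, by \eqref{eq:alg}. Now $Y=Y_0+\int_0^\theta Y^2$, with $Y_0=\xi\theta^2-\theta^3/3$. Let $\theta_1=0.57354$. On $[0,\theta_1]$ the quotient $Y_0/\theta$ increases, so $\int_0^\theta Y_0^2\le\theta Y_0^2/3\le0.0364\,Y_0$. By continuity, $Y_0\le Y\le1.04\,Y_0$ there. Since
$$Y_0(\theta_1)=0.189804\ldots,\qquad\int_0^{\theta_1}Y_0^2=0.004610\ldots,$$
both $Y$ and $-V$ lie in $[0.1944,0.1948]$ at $\theta_1$. As $Y$ increases and $-V$ decreases, their common value lies in the same interval.

Let $\iota=\alpha/z$, so that $d'=-1/(2\iota)$. From \eqref{eq:alg} we get
$$\dot\iota=2\iota Y+2\iota^2-(1+w),\qquad\partial_\theta\big(\varphi^2z^2\dot\iota\big)=2\varphi^2z^2\iota\,(2w-1).$$
The function $\varphi^2z^2\dot\iota$ vanishes at infinity, so it is negative for $w\ge\frac12$. It decreases for $w\le\frac12$, and it is positive at $0$ because $2\Theta>1$. Thus $\iota$ increases up to a point where $w<\frac12$, and decreases afterwards. At that point $2\iota^2\le1+w$, so $\iota\le\sqrt3/2$ everywhere. Also
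$$\frac1{2\iota}\Big|_{w=0}=\frac1{2\xi}<0.66,\qquad\frac1{2\iota}\Big|_{w=\Theta}=\frac{1-\Theta}{(1+\Theta)d_*}\in[0.66,0.67].$$
Hence $0.57\le-d'\le0.67$ for $x\le0$, and $-d'\ge0.66$ for $x\ge0$. This gives the bounds on $d$.

For $x\le0$ we have $Y'=w/(2\iota z)\le1.64\,w$, so $Y\le w/2$. Therefore $-\alpha'=(1+w)/(2\iota)-Y\ge0.57$. For $x\ge0$ the function $\iota$ decreases, so $-\alpha'=\iota-z\iota'\ge\iota$. For the same reason $d=\int_w^1dw/(2\iota)\ge z/(2\iota)$, and $\iota\ge z/(2d_*)\ge1.28z$.
\end{proof}

\subsection{An auxiliary function}
Let $\vartheta=d_*/2-0.13\in[0.0644,0.0648]$. We define two $C^1$ functions of $w\in[0,1]$ by
\begin{align*}
\sigma_0&=0.13\Big(\frac{1+\Theta}2+x\Big)-\begin{cases}0.16x^2+0.13x^3,&x\le0,\\0.3x^2,&x\ge0,\end{cases}\\
\sigma_1&=\vartheta\Big(\frac{2(1+\Theta)}7+x\Big)+0.03x^2-c\,(x_+)^3 .
\end{align*}
The decimals in these definitions are exact. The constant $c$ is fixed by $\sigma_1|_{w=1}=0$, which gives $0.881\le c\le0.887$.

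With $\gamma_0=2$ and $\gamma_1=7/2$, define $n_i,q_i,\mu_i$ for $i=0,1$ by
\begin{gather*}
n_i=\gamma_i\sigma_i+(1-w)\sigma_i',\qquad xq_i=\gamma_i\sigma_i-(1+w)\sigma_i',\\
\mu_i=w\gamma_i\sigma_i+(1-w^2)\sigma_i' .
\end{gather*}
For $r\in[0,1]$ put $\zeta=r^{3/2}$ and
$$\sigma=\sigma_0+\zeta\sigma_1,\quad n=n_0+\zeta n_1,\quad q=q_0+\zeta q_1,\quad\mu=\mu_0+\zeta\mu_1,\quad M=r\mu .$$
Finally let
$$m=\mu_0|_{w=1}=0.21247\ldots,\qquad\nu=m+1.4\min(z,1-\Theta).$$
These functions have been chosen so that the following lemma holds. Nothing else about them is used, apart from their regularity.

\begin{lemma}\label{lem:aux}
Let $0\le r\le1$ and $0\le w<1$.
\begin{enumerate}
\item[(a)] We have $M\ge0$. At $w=0$ we have $\sigma\le0$ and $M<\alpha$.
\item[(b)] For $x\ne0$, the function
$$\Phi=\frac nd+q\,(d-rn)-1-\frac x{2\Theta}$$
satisfies $x\Phi\ge0$.
\item[(c)] For $x\ne0$ we have $\nu'\alpha-2\nu\alpha'\ge0$ and, if $r>0$,
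\begin{equation}\label{eq:c}
\frac{\nu'\alpha-2\nu\alpha'}r+2\nu\mu'-\nu'\mu-\nu^2\ge\frac{(\partial_rM-w\nu)^2}{1-w^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of {\rm(b)}]
Write $\bar n=n_0+n_1$, $\bar q=q_0+q_1$ and $\Pi(\zeta)=qn$. Let $\Phi_0,\Phi_1$ be the values of $\Phi$ at $r=0$ and $r=1$. Then
\begin{gather}
\Phi_0=\frac{n_0}d+q_0d-1-\frac x{2\Theta},\qquad\Phi_1=(\bar n-d)\Big(\frac1d-\bar q\Big)-\frac x{2\Theta},\nonumber\\
\Phi=(1-\zeta)\Phi_0+\zeta\Phi_1+\zeta\Pi(1)-r\Pi(\zeta).\label{eq:interp}
\end{gather}
Note that $0.847<1/(2\Theta)<0.8474$.

\emph{The case $x=-\tau<0$.} Here $\tau\le\Theta<0.6$, and
\begin{align*}
n_0&=0.26+\big(0.32(1-\Theta)-0.13\big)\tau-0.39(1-\Theta)\tau^2-0.13\tau^3,\\
q_0&=0.13+(1+\Theta)(0.32-0.39\tau)+0.13\tau^2,\\
n_1&=2\vartheta-\big(2.5\vartheta+0.06(1-\Theta)\big)\tau+0.045\tau^2,\\
q_1&=2.5\vartheta-0.06(1+\Theta)-0.045\tau .
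\end{align*}
All four are positive, $\bar n=d_*$ at $\tau=0$, and
\begin{gather*}
2n_1\le n_0\le0.261-0.159\tau^2-0.13\tau^3,\qquad q_0\le0.639-0.543\tau,\\
\bar q\le0.706-0.588\tau,\qquad q_1\bar n\le0.026-0.017\tau,\\
(d_*-\bar n)/\tau\ge0.184+0.114\tau+0.13\tau^2\ge0.15+0.24\tau .
\end{gather*}
The weighted arithmetic-geometric mean inequality gives $\Pi(\zeta)\ge\Pi(1)\zeta^e$, with $e=n_1/\bar n+q_1/\bar q$. Since $r=\zeta^{2/3}$ and $2n_1\le n_0$,
$$\zeta\Pi(1)-r\Pi(\zeta)\le(1-\zeta)\,\Pi(1)\big(e-\tfrac13\big)_+\le(1-\zeta)\,q_1\bar n .$$
By \eqref{eq:interp}, it suffices to prove $\Phi_1\le0$ and $\Phi_0+q_1\bar n\le0$.

The function $\Phi_1$ is convex in $d$. By Lemma~\ref{lem:dG}(i) we may therefore take $d=d_*+k\tau$ with $k=0.57$ or $k=0.67$. Then $-d\Phi_1/\tau$ is at least
$$(k+0.15+0.24\tau)\big(1-(0.706-0.588\tau)(0.39+k\tau)\big)-0.848(0.39+k\tau).$$
For the two values of $k$ this is bounded below, respectively, by
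\begin{gather*}
0.191-0.435\tau+0.199\tau^2+0.08\tau^3,\\
0.263-0.595\tau+0.264\tau^2+0.094\tau^3 .
\end{gather*}
Both polynomials decrease on $[0,0.6]$ and exceed $0.018$ at $0.6$.

Next,
$$-d(\Phi_0+q_1\bar n)\ge(0.974-0.831\tau)d-n_0-q_0d^2 .$$
The right side is concave in $d$. At $d=0.388+0.57\tau$ and at $d=0.39+0.67\tau$ it is bounded below, respectively, by
\begin{gather*}
0.020+0.031\tau-0.283\tau^2+0.306\tau^3,\\
0.021+0.077\tau-0.401\tau^2+0.373\tau^3 .
\end{gather*}
Inserting $\tau^3\ge1.2\tau^2-0.36\tau$ turns both into quadratics with negative discriminant. So both are positive, and $\Phi\le0$.

\emph{The case $x>0$.} Here $x<1-\Theta<0.41$, and
\begin{align*}
n_0&=0.26+\big(0.13-0.6(1-\Theta)\big)x,\qquad q_0=0.13+0.6(1+\Theta),\\
n_1&=2\vartheta+\big(2.5\vartheta+0.06(1-\Theta)\big)x+\big(0.045-3c(1-\Theta)\big)x^2-\tfrac c2x^3,\\
q_1&=2.5\vartheta-0.06(1+\Theta)+\big(0.045+3c(1+\Theta)\big)x-\tfrac c2x^2 .
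\end{align*}
The functions $n_1,q_1$ are concave. They are non-negative at the endpoints, since $n_1=0$ at $w=1$, and hence throughout. Moreover
$$n_0\ge0.26-0.116x\ge0.212,\qquad1.084\le q_0\le\bar q\le1.151+4.28x .$$
Put $d_+=d_*-0.66x$. Then $\bar qd_+\le(1.151+4.28x)(0.39-0.66x)\le0.523$, so $qd_+^2\le0.204<n$. Thus $\Phi$ is a decreasing function of $d\in(0,d_+]$. By Lemma~\ref{lem:dG}(ii) we may replace $d$ by $d_+$.

We have $(\bar n-d_+)/x\ge0.729-1.227x\ge1.86\,d_+$. Therefore
$$\Phi_1\ge x\,(1.86\cdot0.477-0.848)\ge0 .$$
Using $x\le(0.3896-d_+)/0.66$, we also get
$$\Phi_0\ge\frac{0.1915}{d_+}+2.367\,d_+-1.325 .$$
The right side is always at least $2\sqrt{0.1915\cdot2.367}-1.325>0.021$. It is at least $0.04$ when $x\le0.08$, because then $d_+\ge0.336$.

Since $\Pi$ is convex and $1-\zeta\le\frac32(1-r)$,
$$r\Pi(\zeta)-\zeta\Pi(1)\le(1-\zeta)\Big(r\Pi(0)-\tfrac23r^{3/2}\Pi(1)\Big)\le(1-\zeta)\frac{\Pi(0)^3}{3\Pi(1)^2}.$$
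Now $\Pi(0)\le0.282$, and $\Pi(0)\le0.272$ for $x\ge0.08$. The function $\Pi(1)=\bar q\bar n$ is log-concave in $x$. It exceeds $0.446$ at $x=0$, and $0.575$ at $x=0.08$ and at $x=1-\Theta$. So the last fraction is less than $0.038$ for $x\le0.08$, and less than $0.0204$ for $x\ge0.08$. By \eqref{eq:interp}, $\Phi\ge0$.
\end{proof}

\begin{proof}[Proof of {\rm(a)} and {\rm(c)}]
At $w=0$ we have $\sigma_0<-0.0023$ and $0<\sigma_1<0.0018$, so $\sigma\le0$. Note that $\partial_rM=\mu_0+\frac52\zeta\mu_1$.

\emph{The case $x=-\tau\le0$.} We have
\begin{align*}
\mu_0&=0.2067+0.0019\tau+0.0646\tau^2-0.3069\tau^3+0.13\tau^4,\\
\mu_1&=0.1027-0.1990\tau+0.1526\tau^2-0.045\tau^3 ,
\end{align*}
with errors in the coefficients less than $10^{-4}$ for $\mu_0$ and $10^{-3}$ for $\mu_1$. It follows that
\begin{gather*}
0.18\le\mu_0\le0.21,\qquad\mu_0'\ge-0.002-0.13\tau+0.6\tau^2\ge-0.01,\\
0\le\mu_1\le0.104,\qquad\mu_1'\ge0 .
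\end{gather*}
In particular $0\le M<\xi$ and $0.18\le\partial_rM\le0.47$.

Here $\nu\in[0.786,0.787]$ is constant. By Lemma~\ref{lem:dG}(i), the left side of \eqref{eq:c} is at least $2\cdot0.786\cdot0.56-0.787^2>0.26$. If $\partial_rM\ge w\nu$, then $\partial_rM-w\nu\le(1-w)\partial_rM$, because $\partial_rM\le\nu$. The right side is then at most $0.47^2<0.23$. Otherwise it is at most $(0.465-0.18)^2/0.65<0.13$.

\emph{The case $x\ge0$.} Here $z<0.41$, $\nu=m+1.4z$ and $\nu'=-1.4$. We have
\begin{align*}
\mu_0&=m(1-z)+0.4841z^2,\\
\mu_1&=z\,(0.534-0.362z-0.624z^2-0.442z^3),
\end{align*}
with errors in the coefficients less than $10^{-4}$ for $\mu_0$ and $0.003$ for $\mu_1$. Both are non-negative, which completes (a). By Lemma~\ref{lem:dG}(ii),
$$\nu'\alpha-2\nu\alpha'\ge(2m+1.4z)\frac\alpha z\ge0.54z+1.79z^2 .$$
We insert this in \eqref{eq:c}, together with $1/r\ge(5-2\zeta)/3$. The left side becomes affine in $\zeta$, while the right side is convex in $\zeta$. So it suffices to treat $\zeta=0$ and $\zeta=1$. Observe that $\partial_rM-w\nu=z\,b$, where
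$$b=-1.4+1.8841z+\tfrac52\zeta\mu_1/z .$$
The right side of \eqref{eq:c} is thus $zb^2/(2-z)$.

For $\zeta=0$ the left side is at least $0.34+0.19z-1.02z^2\ge0.24$. The right side is at most $z(1.4-1.88z)^2/1.59\le0.14$.

For $\zeta=1$ the left side equals $0.116-0.609z+0.11z^2+5.1z^3+4.3z^4$, up to the errors above and rounding. Allowing for them, it is at least $0.11-0.62z+5z^3\ge0.02$. In this case
$$b=-0.064+0.978z-1.561z^2-1.105z^3,$$
with errors less than $0.009$ in the coefficients. Hence $|b|\le0.11$, and the right side is less than $0.004$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $P=\{(s,t):t>0\}$, and put
$$f=\min\big(|\psi|,\sqrt{2/\Theta}\big),\qquad\rho=f^2,\qquad r=\Theta\rho/2\in[0,1].$$
For each $s$ we define $w(s,t)$ by the differential equation
\begin{equation}\label{eq:ode}
\partial_tw=2\alpha(w)-2M\big(r(s,t),w\big),\qquad w(s,0)=0 .
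\end{equation}
For $M=0$ the solution is the de Gennes function $w$, evaluated at $\theta=t$. By comparison and Lemma~\ref{lem:aux}(a), the solution of \eqref{eq:ode} exists for all $t\ge0$ and stays in $[0,1)$. It is locally Lipschitz in $(s,t)$. We put $G=\rho w$, so that $0\le G\le|\psi|^2$.

\emph{Elimination of the phase.} Let $\bj=\operatorname{Re}(\overline\psi\,p_{\bA}\psi)$. Where $\psi\ne0$ we have
$$|p_{\bA}\psi|^2=\big|\nabla|\psi|\big|^2+\frac{|\bj|^2}{|\psi|^2},\qquad\curl\bj=|\psi|^2\curl\bA+\frac{\nabla|\psi|^2\times\bj}{|\psi|^2},$$
and $\curl\bj=0$ almost everywhere on $\{\psi=0\}$. Multiply the second identity by $w\min(1,2/(\Theta|\psi|^2))$. This function is locally Lipschitz, vanishes on $\partial P$, and equals $G/|\psi|^2$ where $\psi\ne0$. An integration by parts gives
$$\int_PG\curl\bA=-\int_{\{\psi\ne0\}}\frac{\nabla G\times\bj}{|\psi|^2}\le\int_{\{\psi\ne0\}}\Big(\frac{|\bj|^2}{|\psi|^2}+\frac{|\nabla G|^2}{4\rho}\Big).$$
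Since $|\nabla f|\le|\nabla|\psi||$, it follows that
\begin{equation}\label{eq:reduced}
\int_P|p_{\bA}\psi|^2\ge\int_P\Big(e_1+e_2+G(\curl\bA-1)+\frac{G^2}4+\Theta\rho-\frac{\Theta^2\rho^2}4\Big),
\end{equation}
where, with subscripts $s,t$ for derivatives,
\begin{align*}
e_1&=f_s^2-\big(wf_s+\tfrac12fw_s\big)^2,\\
e_2&=f_t^2-\big(wf_t+\tfrac12fw_t\big)^2+G-\frac{G^2}4-\Theta\rho+\frac{\Theta^2\rho^2}4 .
\end{align*}
We show that $e_1$ and $e_2$ have non-negative integrals on almost every vertical line. The functions of $w$ and $r$ introduced above are now evaluated at $w(s,t)$ and $r(s,t)$.

\emph{The normal part.} Put
$$S=\rho\,(Y-wV-r\sigma),\qquad\tilde V=V+r\sigma',\qquad\tilde Y=Y-r\big(2\sigma+r\partial_r\sigma-w\sigma'\big).$$
Note that $2\sigma+r\partial_r\sigma=\gamma_0\sigma_0+\zeta\gamma_1\sigma_1$. By \eqref{eq:alg}, \eqref{eq:prime} and \eqref{eq:ode},
$$\tfrac12w_t=w\tilde Y-\tilde V,\qquad\partial_tS=2ff_t(\tilde Y-w\tilde V)-\rho\tilde Vw_t .$$
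The last four terms of $e_2$ add up to $\rho x\big(1-r-\frac{rx}{2\Theta}\big)$. Completing the square, we find
$$e_2+\partial_tS=(1-w^2)(f_t+f\tilde Y)^2+\rho\Big[x\Big(1-r-\frac{rx}{2\Theta}\Big)-(\tilde Y-\tilde V)(\tilde Y+\tilde V)\Big].$$
Now $\tilde Y-\tilde V=d-rn$ and $\tilde Y+\tilde V=x/d-rxq$. So the bracket equals $rx\Phi$, and it is non-negative by Lemma~\ref{lem:aux}(b). Since $S$ vanishes for large $t$, Lemma~\ref{lem:aux}(a) gives
$$\int_0^\infty e_2\,dt\ge S(s,0)=-\rho\,r\,\sigma\big|_{t=0}\ge0 .$$

\emph{The tangential part.} Let $v=w_s/2$. We differentiate \eqref{eq:ode} with respect to $s$, using the chain rule for Lipschitz functions. On almost every vertical line, $v$ is locally Lipschitz, $v=0$ at $t=0$, and
$$v_t=2(\alpha'-r\mu')v-\Theta\,(\partial_rM)ff_s .$$
Here $v=0$ almost everywhere on $\{w=\Theta\}$, so the values assigned to $\mu'$ and $\nu'$ at $w=\Theta$ do not matter. Let $I$ denote the left side of \eqref{eq:c}. Where $f>0$ we have $v^2=\Theta(fv)^2/(2r)$, and we obtain
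$$e_1-\partial_t\Big(\frac{v^2}{\Theta\nu}\Big)=(1-w^2)f_s^2+2(\partial_rM-w\nu)f_s\frac{fv}\nu+I\Big(\frac{fv}\nu\Big)^2 .$$
This is non-negative by \eqref{eq:c}. Almost everywhere on $\{f=0\}$ the left side equals $2v^2(\nu'\alpha-2\nu\alpha')/(\Theta\nu^2)$, which is also non-negative. Integrating in $t$ gives $\int_0^\infty e_1\,dt\ge0$.

\emph{Conclusion.} The function $y\mapsto\Theta y-\Theta^2y^2/4$ is maximal at $y=2/\Theta$. So we may replace $\rho$ by $|\psi|^2$ in the last two terms of \eqref{eq:reduced}. Since $0\le G\le|\psi|^2$,
$$G(\curl\bA-1)+\frac{G^2}4\ge-b_1^2\,1_{\{\psi\ne0\}}-b_2|\psi|^2 .$$
Therefore
$$\int_P|p_{\bA}\psi|^2\ge\Theta\|\psi\|_2^2-\int_Pb_2|\psi|^2-\|b_1\|^2_{L^2(\{\psi\ne0\})}-\frac{\Theta^2}4\|\psi\|_4^4 .$$
We apply this to $h\psi$, divide by $h^2$ and optimize over $h>0$. This proves \eqref{eq:half2}, and \eqref{eq:half} is the case $b_2=0$.
\end{proof}

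\begin{thebibliography}{ABDG}

\bibitem[Alm]{Almog} Y.~Almog: Non-linear surface superconductivity for type II superconductors in the large-domain limit. Arch. Ration. Mech. Anal. 165, p.~271--293 (2002).

\bibitem[ABDG]{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault: Vector potentials in three-dimensional non-smooth domains. Math. Methods Appl. Sci. 21, p.~823--864 (1998).

\bibitem[Bon]{BN} V.~Bonnaillie-No\"el: Harmonic oscillators with Neumann condition on the half-line. Commun. Pure Appl. Anal. 11, p.~2221--2237 (2012).

\bibitem[CoRo]{CR} M.~Correggi and N.~Rougerie: On the Ginzburg-Landau functional in the surface superconductivity regime. Comm. Math. Phys. 332, p.~1297--1343 (2014).

\bibitem[CLT]{CLT} M.A.~Csirik, A.~Laestadius and E.I.~Tellgren: Thermodynamic limit for the magnetic uniform electron gas and representability of density-current pairs. arXiv:2401.10885.

\bibitem[FoHe1]{FH2D} S.~Fournais and B.~Helffer: On the third critical field in Ginzburg-Landau theory. Comm. Math. Phys. 266, p.~153--196 (2006).

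\bibitem[FoHe2]{FH3D} S.~Fournais and B.~Helffer: On the Ginzburg-Landau critical field in three dimensions. Comm. Pure Appl. Math. 62, p.~215--241 (2009). The numbering used here is that of arXiv:math-ph/0703047.

\bibitem[FoHe3]{FHbook} S.~Fournais and B.~Helffer: {\it Spectral Methods in Surface Superconductivity.} Progr. Nonlinear Differential Equations Appl. 77, Birkh\"auser (2010).

\bibitem[FoPe]{FP} S.~Fournais and M.~Persson: Strong diamagnetism for the ball in three dimensions. Asymptot. Anal. 72, p.~77--123 (2011).

\bibitem[HeMo]{HM} B.~Helffer and A.~Morame: Magnetic bottles for the Neumann problem: curvature effects in the case of dimension 3 (general case). Ann. Sci. \'Ecole Norm. Sup. 37, p.~105--170 (2004).

\bibitem[Hyt]{Hy} T.~Hyt\"onen: The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator. J. Math. Pures Appl. 156, p.~351--391 (2021).

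\bibitem[LiSc]{LS} E.H.~Lieb and R.~Schrader: Current densities in density functional theory. Phys. Rev. A 88, 032516 (2013).

\bibitem[LuPa]{LuPan} K.~Lu and X-B.~Pan: Surface nucleation of superconductivity in 3-dimensions. J. Differential Equations 168, p.~386--452 (2000).

\bibitem[Pan]{Pan} X-B.~Pan: Surface superconductivity in 3 dimensions. Trans. Amer. Math. Soc. 356, p.~3899--3937 (2004).

\bibitem[SJdG]{SJdG} D.~Saint-James and P.G.~de Gennes: Onset of superconductivity in decreasing fields. Phys. Lett. 7, p.~306--308 (1963).

\end{thebibliography}
\end{document}
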